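\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Om}{\Omega}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}

\title[Fourth order Saint-Venant from second order]{The fourth order Saint-Venant inequality: a short deduction from the second order one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ashbaugh, Bucur, Laugesen and Leylekian proved that geodesic balls have the largest mean deflection among uniformly loaded clamped plates of given volume, in Euclidean, spherical and hyperbolic space. We deduce their inequality from the classical Saint-Venant inequality, using only Cauchy--Schwarz and a calculus identity in one variable. The proof covers all dimensions and all open sets of finite volume, and yields the case of equality.
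\end{abstract}

\maketitle

\section{\bf Introduction}

Let a plate occupy an open set $\Om$ of finite volume $m$. If the edge is clamped and the load is uniform, then the deflection $u$ satisfies
\begin{equation}\label{plate}
\begin{cases}
\Delta^{\!2}u=1&\text{in }\Om,\\
u=\frac{\partial u}{\partial n}=0&\text{on }\partial\Om.
\end{cases}
\end{equation}
The problem is to find the shape of volume $m$ with the largest \emph{mean deflection}, or compliance,
\[
\MC(\Om)=\int_\Om u\,dV .
\]

\subsection*{The second order analogue}
A membrane under the same load deflects according to the \emph{torsion function} $w$, which solves
\begin{equation}\label{membrane}
\begin{cases}
-\Delta w=1&\text{in }\Om,\\
w=0&\text{on }\partial\Om.
\end{cases}
\end{equation}
Its integral $T(\Om)=\int_\Om w\,dV$ is the torsional rigidity. Saint-Venant's inequality, proved by P\'olya \cite{Pol48}, says that $T(\Om)\le T(\Om^*)$, where $\Om^*$ is a ball of volume $m$.

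\subsection*{The fourth order result}
Ashbaugh, Bucur, Laugesen and Leylekian \cite[Theorem 2.1]{ABLL} showed that $\MC(\Om)\le\MC(\Om^*)$ in all three spaces of constant curvature, and determined when equality holds. Their result is Theorem \ref{th:main} below. Our proof rests on the estimate
\begin{equation}\label{key}
\MC(\Om)\le\int_\Om(w-\ov w)^2\,dV=\int_0^m\Big(\frac{T(\Om_s)}{s}\Big)^{\!2}ds ,
\end{equation}
where $\ov w$ is the average of $w$ and $\Om_s$ is a superlevel set of $w$ with volume at most $s$. When $\Om$ is a ball, \eqref{key} is an equality and $\Om_s$ is a ball of volume $s$. Applying Saint-Venant's inequality to each $\Om_s$ therefore gives $\MC(\Om)\le\MC(\Om^*)$.

\subsection*{Methods and earlier work}
The obstacle to symmetrizing $u$ is that it can change sign. The proof in \cite{ABLL} applies Talenti's comparison theorem \cite{Tal76,Tal81} to the positive and negative parts of $u$. This leads to a coupled variational problem on two balls, which is solved by a transplantation argument. Freitas and Leylekian \cite{FL} adapted the two-ball method to Euclidean plates under tension.

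Other routes are known. In the plane one can use Leylekian's comparison theorem for sign-changing functions, presented in \cite{ABLL}, or the paired comparison of Bucur and Laugesen \cite{BL1,BL2}. In $\R^N$, Mortazavi \cite{Mor} combines a pointwise Hessian inequality with symmetrization of a function of $|u|$ and $|\nabla u|$. These methods also handle loads of variable sign, which we do not consider. The introduction of \cite{Mor} describes two further works, which we know only from that account: one by He, transferring the planar inequality to higher dimensions through plane sections, and one by Ibrahim, comparing a nonnegative load with its rearrangement on any space form.

The proof below never looks at the sign or the level sets of $u$. It needs no rearrangement of $\Delta u$, no comparison theorem for signed sources, and no symmetrized trial function on one ball or two. The plate equation on $\Om$ is eliminated in the first three lines. After that, the only geometric input is the classical inequality for $T$, whose short proof is recalled in the Appendix.

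The ingredients are old. The inequality in \eqref{key} is a case of the complementary energy principle; see Diaz and Greenberg \cite{DG48} for biharmonic bounds of this kind. The equality comes from a known identity for Hardy's averaging operator \cite{BHS65}, \cite[Lemma 4.1]{AM}. In probabilistic language, we use that the excess wealth order compares variances \cite{SS98}. Torsional rigidities of superlevel sets are familiar from the work of Kohler-Jobin \cite{KJ78}. What appears to be new is the combination \eqref{key}, and the resulting reduction of the plate theorem to the membrane theorem.

\section{\bf Constant load results in Euclidean, spherical and hyperbolic spaces}

Let $M$ be $\R^N$ with $N\ge1$, or else the unit sphere $\Sph^N$ or the hyperbolic space $\Hyp^N$ with $N\ge2$. Write $V$ for volume and $\Delta=\operatorname{div}\nabla$. Throughout, $\Om\subset M$ is a nonempty open set with $m=V(\Om)<\infty$. It need not be bounded, connected or smooth. Functions in $H^k_0(\Om)$ are extended by zero to $M$.

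\subsection{Mean deflection and energy}
Define
\[
E(\Om)=\inf_{v\in H^2_0(\Om)}\Big(\frac12\int_\Om|\Delta v|^2\,dV-\int_\Om v\,dV\Big),\qquad \MC(\Om)=-2E(\Om).
\]
If $1\in H^2_0(\Om)$, which can happen only on the sphere, then $\MC(\Om)=\infty$. Otherwise $\|\Delta v\|_{L^2}$ is an equivalent norm on $H^2_0(\Om)$, and there is a unique minimizer $u_\Om$. It is smooth in $\Om$ and solves \eqref{plate} in the weak sense:
\begin{equation}\label{weak}
\int_\Om\Delta u_\Om\,\Delta v\,dV=\int_\Om v\,dV,\qquad v\in H^2_0(\Om).
\end{equation}
Taking $v=u_\Om$ shows that
\begin{equation}\label{energy}
\MC(\Om)=\int_\Om u_\Om\,dV=\int_\Om|\Delta u_\Om|^2\,dV .
\end{equation}

\begin{theorem}[Ball maximizes the mean deflection \cite{ABLL}]\label{th:main}
Suppose $\Om\subset M$ is open with $0<V(\Om)<\infty$, and that $1\notin H^2_0(\Om)$ if $M=\Sph^N$. Then a geodesic ball $\Om^*$ of equal volume satisfies
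\[
\MC(\Om)\le\MC(\Om^*),\qquad\text{that is,}\qquad E(\Om)\ge E(\Om^*).
\]
The two sides are equal exactly when $\Om$ differs from some geodesic ball by a set of $H^2$-capacity zero.
\end{theorem}

Capacity enters only in the equality statement, through two standard facts \cite[Sections 6.1 and 9.1]{AH96}. Both are local, and so carry over to $M$ by charts.
\begin{itemize}
\item[(C1)] If $v\in H^2_0(\Om)$ has a continuous representative on an open set $G$, then that representative vanishes on $G\setminus\Om$ outside a set of $H^2$-capacity zero.
\item[(C2)] Open sets that differ by a set of $H^2$-capacity zero have the same space $H^2_0$.
\end{itemize}

\subsection{Torsional rigidity}
Suppose $m<V(M)$, as is automatic in $\R^N$ and $\Hyp^N$. Then Poincar\'e's inequality holds in $H^1_0(\Om)$, so \eqref{membrane} has a unique weak solution $w=w_\Om\in H^1_0(\Om)$. It is smooth and positive in $\Om$. Put
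\[
T(\Om)=\int_\Om w\,dV=\int_\Om|\nabla w|^2\,dV,\qquad T(\emptyset)=0 .
\]
Let $\tau(s)$ and $I(s)$ be the torsional rigidity and the perimeter of a ball of volume $s$. The torsion function of a ball is radial. By the divergence theorem, its radial derivative is $-z/I(z)$ on the concentric sphere enclosing volume $z$. Hence
\begin{equation}\label{tau}
\tau(s)=\int_0^s\frac{z^2}{I(z)^2}\,dz ,
\end{equation}
and in particular $\tau$ is continuous and increasing.

\begin{theorem}[Classical Saint-Venant inequality]\label{th:SV}
If $\Om\subset M$ is open with $0<V(\Om)<V(M)$, then $T(\Om)\le\tau(V(\Om))$. Equality implies that $\Om$ is a geodesic ball up to a set of volume zero.
\end{theorem}

\subsection{Extremal values}
The maximal deflection is evaluated in \cite{ABLL} for $\R^N$, $\Sph^2$ and $\Hyp^2$. Our proof produces one integral formula for all the spaces.

\begin{proposition}[Mean deflection of a ball]\label{pr:ball}
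A geodesic ball $B$ of volume $m<V(M)$ has
\[
\MC(B)=\int_0^m\Big(\frac{\tau(s)}{s}\Big)^{\!2}ds .
\]
\end{proposition}

For example, a Euclidean ball of radius $r$ and volume $s$ has $\tau(s)/s=r^2/(N(N+2))$. Integrating up to radius $R$ recovers the known value
\[
\MC(B)=\frac{|\Sph^{N-1}|\,R^{N+4}}{N^2(N+2)^2(N+4)} .
\]

\section{\bf Proof of Theorem \ref{th:main} --- reduction to the membrane}

\subsection*{The case $m<V(M)$}
Write $u=u_\Om$, $w=w_\Om$ and $\ov w=T(\Om)/m$.

\subsubsection*{\sc Step 1 --- from plate to membrane}
For $v\in C_c^\infty(\Om)$ we have $\int_\Om\Delta v\,dV=0$ and $-\int_\Om w\,\Delta v\,dV=\int_\Om v\,dV$. Since $1$ and $w$ belong to $L^2(\Om)$, both relations extend by density to $v=u$. By Cauchy--Schwarz and \eqref{energy},
\[
\MC(\Om)=\int_\Om(\ov w-w)\,\Delta u\,dV\le\|w-\ov w\|_{L^2(\Om)}\,\MC(\Om)^{1/2}.
\]
This proves the inequality in \eqref{key}.

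\subsubsection*{\sc Step 2 --- superlevel sets}
For $t\ge0$, the torsion function of the open set $\{w>t\}$ is $w-t$. The equation is clear. For the boundary condition, take $\varphi_k\in C_c^\infty(\Om)$ tending to $w$ in $H^1$. Then the functions $(\min\{\varphi_k,w\}-t-1/k)_+$ have compact support in $\{w>t\}$ and tend to $(w-t)_+$ in $H^1$.

For $0<s<m$, let
\[
h(s)=\min\{t\ge0:V(w>t)\le s\},\qquad \Om_s=\{w>h(s)\},\qquad A(s)=\int_0^s h(z)\,dz .
\]
Thus $V(\Om_s)\le s$, and $h$ is the decreasing rearrangement of $w$, a nonincreasing function on $(0,m)$ with the same distribution as $w$. Consequently
\[
T(\Om_s)=\int_\Om\big(w-h(s)\big)_+\,dV=\int_0^s\big(h(z)-h(s)\big)\,dz=A(s)-s\,h(s).
\]
The function $A(s)^2/s$ is locally absolutely continuous on $(0,m]$. It tends to $0$ as $s\to0$, being at most $\int_0^s h^2\,dz$. Almost everywhere,
\[
\Big(\frac{A^2}{s}\Big)'=h^2-\Big(\frac As-h\Big)^{\!2}=h^2-\Big(\frac{T(\Om_s)}{s}\Big)^{\!2}.
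\]
Integrating, and using $A(m)=m\ov w$, we obtain the equality in \eqref{key}:
\[
\int_0^m\Big(\frac{T(\Om_s)}{s}\Big)^{\!2}ds=\int_\Om w^2\,dV-m\ov w^{\,2}=\int_\Om(w-\ov w)^2\,dV .
\]

\subsubsection*{\sc Step 3 --- comparison with the ball}
Suppose for a moment that $\Om$ is a ball. Then $u$ and $w$ are radial, by uniqueness. The function $\Delta u+w$ is radial and harmonic on the ball, hence constant, and its average is $\ov w$. So $\Delta u=\ov w-w$, and equality holds in Step 1. Also $\Om_s$ is the concentric ball of volume $s$, because $w$ decreases strictly with the radius. Hence \eqref{key} becomes Proposition \ref{pr:ball}.

For general $\Om$, Theorem \ref{th:SV} and $V(\Om_s)\le s$ give $T(\Om_s)\le\tau(s)$. Therefore
\begin{equation}\label{chain}
\MC(\Om)\le\int_0^m\Big(\frac{T(\Om_s)}{s}\Big)^{\!2}ds\le\int_0^m\Big(\frac{\tau(s)}{s}\Big)^{\!2}ds=\MC(\Om^*),
\end{equation}
which is the desired inequality.

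\subsubsection*{\sc Step 4 --- equality up to volume zero}
Assume $\MC(\Om)=\MC(\Om^*)$. By \eqref{chain}, for almost every $s$,
\[
\tau(s)=T(\Om_s)=\int_\Om\big(w-h(s)\big)_+\,dV\le T(\Om).
\]
Letting $s\to m$ gives $\tau(m)\le T(\Om)$. By Theorem \ref{th:SV}, $\Om$ agrees with an open ball $B$ up to volume zero. Every neighborhood of a point outside $B$ meets $M\setminus B$ in positive volume, and $\Om$ is open, so $\Om\subseteq B$.

\subsubsection*{\sc Step 5 --- equality up to capacity zero}
We pass from volume to capacity through positivity of $u_B$, as in \cite{ABLL}. Since $\Om\subseteq B$, we may test equation \eqref{weak} for $u_B$ with $v=u_\Om$. Together with \eqref{energy}, this gives
\begin{equation}\label{nested}
\int_B|\Delta(u_B-u_\Om)|^2\,dV=\MC(B)-\MC(\Om).
\end{equation}
The right side is zero, so $u_B=u_\Om\in H^2_0(\Om)$.

The radial function $\Delta u_B$ has Laplacian $1$, so it increases strictly with the radius, by the divergence theorem. Its integral over $B$ is zero, and hence its integral over each smaller concentric ball is negative. By the divergence theorem again, $u_B$ decreases strictly to its boundary value $0$. Thus $u_B>0$ in $B$, and (C1) shows that $B\setminus\Om$ has $H^2$-capacity zero.

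Conversely, if $\Om$ differs from a ball by a set of $H^2$-capacity zero, then equality holds by (C2).

\subsection*{The case $m=V(M)$}
Here $M=\Sph^N$. Since $1\notin H^2_0(\Om)$, the set $\Om$ omits some point $p$. So it lies in $B=\Sph^N\setminus\{p\}$, which is a geodesic ball of radius $\pi$ and volume $m$.

If $N=2$ or $3$, then $H^2$ embeds in the continuous functions, and all functions in $H^2_0(B)$ vanish at $p$. Hence $u_B$ exists and tends to $0$ at $p$. Identity \eqref{nested} gives the inequality, and Step 5 settles equality without change.

If $N\ge4$, then points have $H^2$-capacity zero. By (C2), $1\in H^2_0(B)$, and so $\MC(\Om)<\infty=\MC(B)$. This agrees with the equality statement: if $\Om$ differed from a ball by a set of capacity zero, then (C2) would give $1\in H^2_0(\Om)$. \qed

\appendix

\section{\bf The classical Saint-Venant inequality on constant curvature spaces}

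\subsubsection*{Notes on the literature}
Theorem \ref{th:SV} goes back to P\'olya \cite{Pol48}; see \cite{CGL} for manifolds. It is often stated for smooth domains, so we recall the standard level set argument \cite{Tal76} in a form valid for open sets. We use the isoperimetric theorem: a measurable set of volume $s\in(0,V(M))$ has De Giorgi perimeter at least $I(s)$, with equality only for a ball up to volume zero. See \cite{BZ88}, and \cite{BDF17,BDS15} for stronger forms on $\Sph^N$ and $\Hyp^N$.

\begin{proof}[Proof of Theorem \ref{th:SV}]
For $0<t<\sup w$, let $\mu(t)$ and $P(t)$ be the volume and perimeter of $\{w>t\}$. Testing \eqref{membrane} with $v=\min\{(w-t)_+,\e\}$ gives $\int|\nabla v|^2\,dV=\int v\,dV\le\e\mu(t)$. By the coarea formula and Cauchy--Schwarz,
\[
\Big(\int_t^{t+\e}P(z)\,dz\Big)^{\!2}=\Big(\int|\nabla v|\,dV\Big)^{\!2}\le\e\mu(t)\big(\mu(t)-\mu(t+\e)\big).
\]
Dividing by $\e^2$ and letting $\e\to0$ yields $P^2\le-\mu\mu'$ almost everywhere. The isoperimetric theorem and \eqref{tau} now give
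\[
\mu\le\frac{\mu P^2}{I(\mu)^2}\le-\frac{\mu^2\mu'}{I(\mu)^2}=-(\tau\circ\mu)'\qquad\text{a.e.}
\]
The left side integrates to $T(\Om)$. The right side integrates to at most $\tau(m)$, because $\tau\circ\mu$ is nonincreasing with values in $[0,\tau(m)]$.

If $T(\Om)=\tau(m)$, then $P(t)=I(\mu(t))$ for almost every $t$. Let $t\searrow0$ through such values. The sets $\{w>t\}$ increase to $\Om$, so by lower semicontinuity the perimeter of $\Om$ is at most $I(m)$. Hence $\Om$ is a ball up to volume zero.
\end{proof}

\end{document}
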